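\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Wheels and the Connectivity of the Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the plane, $3$-connectedness passes from a graph to its dual. On higher
surfaces, does a sufficiently high connectivity at least rule out a cutvertex
in a simple dual? Bokal, Brinkmann, and Zamfirescu showed that it does not:
for $c\ge 7$ there is a $c$-connected embedded graph of genus at most
$\frac{c^2+6c-5}{4}$ whose dual is simple and has a $1$-cut. We give a short
proof of this theorem that needs no previously known embedding and no case
distinction, and that yields the smaller bound $\frac{(c+2)(c+4)}{6}$. The
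graphs are the complete $4$-partite graphs $K_{m,m,m,m}$ with $m$ odd, and
their duals consist of $m$ wheels with a common hub.
\end{abstract}

\section{Introduction}

Polyhedra come in dual pairs, such as the cube and the octahedron, and so the
class of $3$-connected plane graphs is closed under duality. Mohar \cite{Mohar}
showed that on higher surfaces the same holds for $3$-connected graphs of
facewidth at least $3$. Bokal, Brinkmann, and Zamfirescu \cite{BBZ} asked
whether high connectivity can replace the condition on the facewidth, and found
that it cannot even prevent a cutvertex in the dual. The purpose of this
article is to give a simple proof of their theorem.

We use the combinatorial description of embeddings in oriented surfaces (see
\cite{MT}). An \emph{embedded graph} is a connected simple graph together with
a \emph{rotation} around each vertex, that is, a cyclic order of its
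neighbours. Each edge $\{u,v\}$ gives two directed edges $(u,v)$ and $(v,u)$.
The \emph{successor} of $(u,v)$ is $(v,w)$, where $w$ comes directly after $u$
in the rotation around $v$, and the \emph{faces} are the orbits of the
successor map. If there are $v(G)$ vertices, $e(G)$ edges, and $f(G)$ faces,
the \emph{genus} $g(G)$ is defined by Euler's formula
$v(G)-e(G)+f(G)=2-2g(G)$. The \emph{dual} $G^*$ has the faces as its vertices
and, for each edge $\{u,v\}$ of $G$, an edge joining the face of $(u,v)$ to the
face of $(v,u)$. It is \emph{simple} if it has no loops and no double edges.
A \emph{$k$-cut} is a set of $k$ vertices whose removal leaves a disconnected
graph.

As in \cite{BBZ}, for $c\ge k\ge 1$ we write $\delta_k(c)$ for the smallest
genus of a $c$-connected embedded graph whose dual is simple and has a
$k$-cut. The theorem in question says that $\delta_1(c)$ always exists, and
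bounds it as follows.

\begin{theorem}[\cite{BBZ}, Theorem 5.2]\label{thm:bbz}
If $c\ge 7$, then $\delta_1(c)\le \frac{c^2+6c-5}{4}$.
\end{theorem}

The proof in \cite{BBZ} starts from Ringel's quadrangular embedding of
$K_{p,q}$ for $p$ odd and $q\equiv 2 \pmod 4$ \cite{Ringel65}. A vertex is
deleted, the resulting double edges of the dual are repaired by inserting edges
in a pattern that depends on $p$ modulo $4$, and two copies are glued with a
shift that keeps the inserted edges apart.

Sharper bounds were found later. Let
$\gamma(c)=\left\lceil\frac{(c-2)(c-3)}{12}\right\rceil$, which is the minimum
genus of $K_{c+1}$ \cite{Ringel74}. Brinkmann, Noguchi, and Van den Camp
\cite{BNV} proved $\delta_1(c)\le\gamma(c)+3$ for $c=12s+8$ with $s\ge 2$, and
Sun \cite{Sun} proved $\delta_1(c)=\gamma(c)+2$ for $c=12s+4$ with $s\ge 1$.
Since $\delta_1$ is nondecreasing, each of these results gives
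$\delta_1(c)\le \frac{c^2}{12}+O(c)$, which for large $c$ is better than the
bound we prove. Both are obtained by modifying triangular embeddings of almost
complete graphs, whose existence comes from the theory of current graphs.

Our proof uses nothing beyond the definitions above. From \cite{BBZ} we keep
the idea of gluing embedded graphs at the vertices of one face of each, so that
these faces merge into the cutvertex of the dual. But instead of two
complicated pieces we glue many wheels. A wheel is its own dual, so no repairs
are needed, and it only remains to see that the outer faces merge into a single
face. This is a statement about a product of permutations. The result is
$\delta_1(c)\le\frac{(c+2)(c+4)}{6}$ for $c\ge 4$, which implies
Theorem~\ref{thm:bbz}.

The proof is contained in Sections~\ref{sec:basic} to~\ref{sec:bounds}. In
Section~\ref{sec:small} we add some examples of small genus, among them a
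direct description of the $5$-connected graph on the torus from \cite{BBZ}
whose dual has a $2$-cut. The lower bounds of \cite{BBZ} and its sharper
results on $\delta_k(c)$ for $k\ge 2$ are neither used nor reproved here.

\section{Notation and basic results}\label{sec:basic}

Products of permutations are read from right to left. A permutation $\pi$ of a
finite set $X$ is \emph{cyclic} if it has only one orbit. If $\pi$ is cyclic
and $|X|\ge 3$, the edges $\{v,\pi(v)\}$ with $v\in X$ form a cycle through all
of $X$, which we call $Z(\pi)$. Note that $Z(\pi^{-1})=Z(\pi)$.

It is known that $K_{m,m,m}$ can be decomposed into hamiltonian cycles
\cite{LA}. We need a decomposition with one additional property.

\begin{lemma}\label{lem:cycles}
Let $m\ge 3$ be odd and let $X$ be the vertex set of $K_{m,m,m}$. There are
cyclic permutations $\pi_1,\dots,\pi_m$ of $X$ so that the cycles
$Z(\pi_1),\dots,Z(\pi_m)$ partition the edges of $K_{m,m,m}$ and the product
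$\pi_m\cdots\pi_1$ is cyclic too.
\end{lemma}

\begin{proof}
Let the three classes consist of the vertices $x_i$, $y_i$, and $z_i$,
respectively, with $i\in\mathbb{Z}_m$. For an integer $j$, define $\sigma_j$ by
\[
x_i\mapsto y_{i+j},\qquad y_i\mapsto z_{i+j},\qquad z_i\mapsto x_{i+1-2j}.
\]
As $\sigma_j^3(x_i)=x_{i+1}$, one orbit of $\sigma_j$ contains all $x_i$, and
therefore also all $y_i$ and $z_i$. So $\sigma_j$ is cyclic. Because $m$ is
odd, both $j$ and $1-2j$ take each value in $\mathbb{Z}_m$ exactly once for
$1\le j\le m$. So each edge of $K_{m,m,m}$ lies on exactly one of the cycles
$Z(\sigma_1),\dots,Z(\sigma_m)$.

Let $\pi_j=\sigma_j$ for odd $j$ and $\pi_j=\sigma_j^{-1}$ for even $j$. This
does not change the cycles. The permutation $\sigma_s^{-1}\sigma_t$ maps $x_i$,
$y_i$, $z_i$ to $x_{i+t-s}$, $y_{i+t-s}$, $z_{i-2(t-s)}$, so that
$\sigma_r\sigma_s^{-1}\sigma_t=\sigma_{r-s+t}$ for all $r,s,t$. Applying this
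repeatedly, we get
\[
\pi_m\cdots\pi_1
=\sigma_m\sigma_{m-1}^{-1}\sigma_{m-2}\cdots\sigma_2^{-1}\sigma_1
=\sigma_{m-(m-1)+\dots-2+1},
\]
and this is cyclic, like every $\sigma_j$.
\end{proof}

\section{The W-operation}\label{sec:wheels}

A \emph{wheel} consists of a cycle, the \emph{rim}, and a further vertex, the
\emph{hub}, that is adjacent to all vertices of the rim. The following
operation glues plane wheels at the vertices of their rims.

\begin{definition}\label{def:w}
Let $X$ be a set with $n\ge 3$ elements, let $k\ge 2$, and let
$\pi_1,\dots,\pi_k$ be cyclic permutations of $X$ so that the cycles
$Z(\pi_1),\dots,Z(\pi_k)$ are pairwise edge-disjoint. The embedded graph
$W(\pi_1,\dots,\pi_k)$ consists of these cycles and $k$ new vertices
$h_1,\dots,h_k$, each adjacent to all vertices of $X$. In the rotation around
$h_j$, each $v\in X$ is followed by $\pi_j(v)$. The rotation around $v\in X$ is
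\[
\pi_1(v),\,h_1,\,\pi_1^{-1}(v),\quad
\pi_2(v),\,h_2,\,\pi_2^{-1}(v),\quad\dots,\quad
\pi_k(v),\,h_k,\,\pi_k^{-1}(v).
\]
\end{definition}

Without the hubs, this is the usual rotation system that makes prescribed
circuits into faces. Embeddings of that kind with just one further face were
studied by Ellingham and Ellis-Monaghan \cite{EE} for dense eulerian digraphs,
and by Griggs, McCourt, and \v{S}ir\'a\v{n} \cite{GMS} for decompositions of
$K_n$ and $K_{m,m,m}$ into triangles. Placing a new vertex in a hamiltonian
face is also a classical device \cite{Ringel74}. What matters for us is the
effect on the dual.

\begin{lemma}\label{lem:wheels}
In the situation of Definition~\ref{def:w}, suppose that
$\pi=\pi_k\cdots\pi_1$ is cyclic. Then $G=W(\pi_1,\dots,\pi_k)$ has genus
$\frac{(n-1)(k-1)}{2}$, and $G^*$ consists of $k$ wheels with rims of length
$n$ that have the same hub and are otherwise disjoint. In particular, $G^*$ is
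simple and has a $1$-cut.
\end{lemma}

\begin{proof}
For $v\in X$ and $1\le j\le k$, the rotations show that
\[
(\pi_j(v),v),\quad (v,h_j),\quad (h_j,\pi_j(v))
\]
is a face, which we call $t_j(v)$. These $kn$ triangles contain all directed
edges except for the edges $e_j(v)=(v,\pi_j(v))$. The successor of $e_j(v)$ is
$e_{j+1}(\pi_j(v))$, where the index $k+1$ is read as $1$. So every remaining
face contains an edge $e_1(v)$, and $k$ steps later it contains $e_1(\pi(v))$.
As $\pi$ is cyclic, there is exactly one remaining face $F$. Euler's formula
now gives
\[
2-2g(G)=(n+k)-2kn+(kn+1)=2-(n-1)(k-1).
\]

The edge $\{v,\pi_j(v)\}$ lies between $t_j(v)$ and $F$, and the edge
$\{h_j,\pi_j(v)\}$ lies between $t_j(v)$ and $t_j(\pi_j(v))$. This accounts for
all edges of $G$. So in $G^*$, for each $j$, the $n$ triangles $t_j(v)$ form
the rim of a wheel with hub $F$, and there are no other edges.
\end{proof}

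\section{Bounds for \boldmath$\delta_k(c)$}\label{sec:bounds}

\begin{theorem}\label{thm:main}
~
\begin{description}
\item[(a)] For each odd $m\ge 3$, the $3m$-connected graph $K_{m,m,m,m}$ has an
embedding of genus $\frac{(3m-1)(m-1)}{2}$ whose dual is simple and has a
$1$-cut. In particular, $\delta_1(c)$ exists for all $c\ge 1$.
\item[(b)] For $c\ge 4$ we have
$\delta_1(c)\le\frac{(c+2)(c+4)}{6}<\frac{c^2+6c-5}{4}$.
\end{description}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:wheels}, with $n=3m$ and $k=m$, to the permutations
from Lemma~\ref{lem:cycles}. The rims form $K_{m,m,m}$ and the hubs form a
fourth class, so the graph is $K_{m,m,m,m}$. If fewer than $3m$ vertices are
removed, more than $m$ remain. They meet at least two classes and therefore
induce a connected graph.

(b) Let $m$ be the smallest odd number with $3m\ge c$. Then $m\ge 3$ and
$3m\le c+5$, so (a) gives
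\[
\delta_1(c)\le\frac{(3m-1)(3m-3)}{6}\le\frac{(c+4)(c+2)}{6}.
\]
Finally, $\frac{c^2+6c-5}{4}-\frac{(c+2)(c+4)}{6}=\frac{c^2+6c-31}{12}$ is
positive for $c\ge 4$.
\end{proof}

The same embeddings show that $\delta_k(c)$ exists for all $c\ge k\ge 1$: the
face $F$ and any $k-1$ triangles of the first wheel form a $k$-cut in the dual,
as at least two other rims remain. The case $m=3$ is written out in the
appendix.

\section{Results on small genus}\label{sec:small}

In \cite{BBZ} it is shown that $\delta_1(5)=2$ and $\delta_1(6)=3$. Examples
attaining these values can be made from two wheels.

\begin{note}
We have $\delta_1(5)\le 2$ and $\delta_1(6)\le 3$.
\end{note}

\begin{proof}
For $n\in\{5,7\}$, let $X=\mathbb{Z}_n$, $\pi_1(v)=v+1$, and $\pi_2(v)=v+2$.
The product $v\mapsto v+3$ is cyclic, so Lemma~\ref{lem:wheels} applies and the
genus is $\frac{n-1}{2}$. For $n=5$ the graph is $K_7$ minus an edge, the
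$5$-connected graph also used in \cite{BBZ}. For $n=7$ it has nine vertices,
and its complement is the disjoint union of a $7$-cycle and an edge. As the
complement contains neither $K_{1,3}$ nor $K_{2,2}$, any four or more vertices
induce a connected subgraph, so the graph is $6$-connected.
\end{proof}

The next example is the one obtained in \cite{BBZ} by applying the H-operation
to the dodecahedron. We only describe it from the side of the icosahedron.

\begin{note}
The icosahedron, which is $5$-connected, can be embedded in the torus so that
the dual is simple and has a $2$-cut.
\end{note}

\begin{proof}
We write faces as cyclic sequences of vertices. In the plane icosahedron,
choose two adjacent faces $(3,1,2)$ and $(2,1,4)$, and reverse the order of
their edges around each of their four vertices. With a suitable numbering this
is the following change.
\begin{center}
\begin{tabular}{c|l|l}
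vertex & old rotation & new rotation\\ \hline
1 & 3\ \ 2\ \ 4\ \ 6\ \ 5  & 4\ \ 2\ \ 3\ \ 6\ \ 5\\
2 & 4\ \ 1\ \ 3\ \ 7\ \ 8  & 3\ \ 1\ \ 4\ \ 7\ \ 8\\
3 & 2\ \ 1\ \ 5\ \ 9\ \ 7  & 1\ \ 2\ \ 5\ \ 9\ \ 7\\
4 & 1\ \ 2\ \ 8\ \ 10\ \ 6 & 2\ \ 1\ \ 8\ \ 10\ \ 6
\end{tabular}
\end{center}
The two chosen triangles are now traversed in the opposite direction, the four
triangles next to them are replaced by the hexagons $(5,1,4,8,2,3)$ and
$(3,1,6,4,2,7)$, and all other faces are unchanged. With $12$ vertices, $30$
edges, and $18$ faces, the genus is $1$. Along their six edges, the hexagons
meet the triangles with vertex sets
\[
\begin{array}{l}
\{1,5,6\},\ \{1,2,4\},\ \{4,8,10\},\ \{2,7,8\},\ \{1,2,3\},\ \{3,5,9\}
\quad\text{and}\\[2pt]
\{1,2,3\},\ \{1,5,6\},\ \{4,6,10\},\ \{1,2,4\},\ \{2,7,8\},\ \{3,7,9\},
\end{array}
\]
respectively. Neither list has a repetition, and no two triangles share more
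than one edge, so the dual is simple. In the dual, the two hexagons separate
the two chosen triangles from the other fourteen.
\end{proof}

\section{Conclusions and future work}

A cutvertex in the simple dual of a highly connected graph does not require any
deep result on embeddings: edge-disjoint hamiltonian cycles with a cyclic
product are enough. Two questions remain.

\begin{itemize}
\item The vertices of $W(\pi_1,\dots,\pi_k)$ have degrees $n$ and $3k$, so a
$c$-connected graph given by Lemma~\ref{lem:wheels} has genus at least
$\frac{(c-1)(c-3)}{6}$ for $c\ge 3$. The constant $\frac16$ is therefore the
best that this lemma can give. Is there an equally elementary construction with
the optimal constant $\frac1{12}$?

\item Sun \cite{Sun} conjectures that $\delta_1(c)=\gamma(c)+2$ for all
$c\ge 8$ other than $11$. Can gluing other pieces than wheels help to decide
this?
\end{itemize}

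\section*{Appendix}

This is the embedding of the $9$-connected graph $K_{3,3,3,3}$ with genus $8$
from Theorem~\ref{thm:main}. It is an illustration and is not needed for the
proof. The vertices $x_0,x_1,x_2$, $y_0,y_1,y_2$, $z_0,z_1,z_2$, $h_1,h_2,h_3$
are numbered $1,\dots,12$ in this order.

\begin{center}
\small
\begin{tabular}{r|*{9}{r}||r|*{9}{r}}
vertex & \multicolumn{9}{c||}{rotation} & vertex & \multicolumn{9}{c}{rotation}\\
\hline
1 & 5&10&8&7&11&6&4&12&9 &  7 & 3&10&6&5&11&1&2&12&4\\
2 & 6&10&9&8&11&4&5&12&7 &  8 & 1&10&4&6&11&2&3&12&5\\
3 & 4&10&7&9&11&5&6&12&8 &  9 & 2&10&5&4&11&3&1&12&6\\
4 & 8&10&3&2&11&9&7&12&1 & 10 & 1&5&9&2&6&7&3&4&8\\
5 & 9&10&1&3&11&7&8&12&2 & 11 & 1&7&5&3&9&4&2&8&6\\
6 & 7&10&2&1&11&8&9&12&3 & 12 & 1&4&7&2&5&8&3&6&9
\end{tabular}
\end{center}

\noindent
There are nine triangles around each of the vertices $10$, $11$, and $12$. The
only other face, which is the cutvertex of the dual, is
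\[
(1,5,3,\ 6,7,5,\ 8,1,7,\ 2,6,1,\ 4,8,6,\ 9,2,8,\ 3,4,2,\ 5,9,4,\ 7,3,9).
\]

\end{document}
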